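# Exact depinning criterion for reaction fronts in adverse Darcy flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction front facing a strong flow in a porous medium is either washed out or held by stagnant regions. The existing criterion between these outcomes comes from a stylized model and involves the exponent $\delta$ of the velocity distribution near zero. We derive an exact criterion from the Darcy and eikonal equations, for a planar channel containing circular inclusions of independent random permeability $K$. Neither dilution nor weak contrast is assumed. The depinning threshold is finite if and only if $K$ and $1/K$ both have finite mean. Very permeable inclusions therefore also pin the front, and two media with the same $\delta$ can have opposite outcomes. We obtain the tail of the threshold distribution with its exact prefactor, and prove that smooth log-normal media always depin.

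---

Chemical fronts that propagate against a stream can come to rest. In a porous medium this happens over a whole range of flow rates. Experiments in bead packs [1] and lattice Boltzmann simulations [2] show a front that attaches to a few slow regions and freezes into a sawtooth. The static regime ends at a threshold $U_{SD}$ of the mean speed $\overline U$, beyond which the products are carried downstream.

Gueudré, Dubey, Talon and Rosso [3] asked when this threshold is finite. In their stylized model, patches of the medium have independent velocities. The patches slower than the chemical speed $V_\chi$ pin the front, and the flow is taken as uniform elsewhere. If the density of the reduced velocity behaves as $\phi(v)\sim v^{\delta-1}$ near zero, the front depins for $\delta>1$ and stays pinned for $\delta<1$. They also proposed a formula for the distribution of $U_{SD}$, and supported both predictions with simulations.

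Later work identified universality classes of these fronts [4], described frozen fronts in a given flow by invariant manifolds attached to its slow zones [5], and examined a single solid disc [6]. To our knowledge, the criterion has not been derived from the flow equations. The velocity depends nonlocally on the permeability, and the front follows winding streamlines over a distance that diverges with $\overline U$.

In this paper we treat both effects exactly, in the thin front limit, for the inclusion model of heterogeneous media [7]. We prove that
$$U_{SD}<\infty\iff\langle K\rangle+\langle 1/K\rangle<\infty .$$
For Weibull permeabilities this establishes the critical value $\delta_c=1$ of Ref. [3] and settles the marginal case. In general it corrects that criterion, since $\delta$ does not determine the outcome. We then compute the tail of $U_{SD}$, and finally treat smooth log-normal media.

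*From the Darcy equation to the frozen front.* The channel is $0\le y\le L$, and we write $z=x+iy$. The fluid moves toward increasing $x$ with velocity $\overline U\vec u$, where
$$\vec u=K\nabla p,\qquad \nabla\cdot\vec u=0,\qquad \int_0^L u_x\,dy=L, \tag{1}$$
with no flux through the walls. Here $p$ is minus the reduced pressure, and $p(0)=0$. The stream function, defined by $\vec u=(\partial_y\psi,-\partial_x\psi)$, goes from $0$ to $L$ across the channel. The cell is the region $p\ge0$, and fresh fluid enters through $p=0$.

As in the stylized model, we neglect the thickness and curvature of the front. Set $\varepsilon=V_\chi/\overline U$. In the control formulation of the eikonal equation [8], the reaction travels along *admissible paths*. These are the Lipschitz curves in the cell with
$$|\dot\gamma-\vec u(\gamma)|\le\varepsilon. \tag{2}$$
Where $\vec u$ is discontinuous, either one-sided value may be used.

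The cell is initially fully reacted and, following Ref. [3], the two corners of the inlet are kept reacted. Let $W$ be the set reached by admissible paths from the corners. Its boundary is the V-shaped front. At time $t$, the reacted set consists of $W$ and the end points of admissible paths of duration $t$. The front is *depinned* if this set decreases to $W$ as $t\to\infty$, and *pinned* otherwise. We denote by $Q^{\rm dep}$ the probability of being depinned, and by $U_{SD}$ the supremum of the speeds at which the front is pinned.

Two rules follow from these definitions.

1. The front is pinned if some point of the cell outside $W$ has $|\vec u|\le\varepsilon$. Indeed, a path can rest there forever.
2. The front is depinned if the complement of $W$ is bounded and $\inf|\vec u|>\varepsilon$ on it. Indeed, a path that ends outside $W$ lies entirely outside $W$. Along it $\dot p\ge|\nabla p|(|\vec u|-\varepsilon)$ is bounded below, so its duration is bounded.

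The medium is a matrix of permeability $1$ containing discs of radius $1$, with centres $z_j=x_j+iy_j$. For some $g>0$, the concentric discs of radius $1+g$ are disjoint and lie in the channel. The number of centres with $0<x_j<R$ is asymptotic to $\nu R$, with $\nu>0$. The arrangement is otherwise arbitrary.

The permeabilities $K_j\in(0,\infty)$ are independent and identically distributed. We set
$$M_j=\max(K_j,1/K_j),\qquad G(t)={\rm Prob}(M>t).$$
The letters $c$ and $C$ denote positive constants that depend only on $L$, $g$ and $\nu$, and may change from line to line. We write $a\asymp b$ when $a/b$ stays between two positive constants.

*Slow points and the reach of the reaction.* Let $N_j$ be the disc of radius $1+g/2$ around $z_j$, let $m_j$ be the minimum of $|\vec u|$ on it, and let $\rho=1/|\nabla p|$. Appendix A proves the following properties, uniformly in all the $K_j$.

- **(F1)** The map $w=p+i\psi$ is a homeomorphism onto the strip $0\le\psi\le L$. Everywhere $|\vec u|,|\nabla p|\le C$, and $\partial_xp\asymp1$ on the wall $y=0$. Hence $p\asymp x$ for large $x$.
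- **(F2)** We have $m_j\asymp1/M_j$, and $c\le\psi\le L-c$ on $N_j$. Outside the $N_j$, $|\vec u|\ge c$.
- **(F3)** The integral of $\sup_\psi\rho$ over any unit interval of $p$ is at most $C$.
- **(F4)** For $\varepsilon<c$, the points with $|\vec u|\le2\varepsilon$ are covered by closed connected *zones*. Each zone lies in some $N_j$ with $M_j\ge c/\varepsilon$. On a zone, $\psi$ varies by at most $C\varepsilon$ and $p$ by at most $C$. The images of distinct zones under $w$ are at least $c$ apart.

Along an admissible path, $|\dot\psi|\le\varepsilon|\vec u|$. Wherever $|\vec u|>\varepsilon$, the potential $p$ increases and
$$\left|\frac{d\psi}{dp}\right|\le\frac{\varepsilon\rho}{1-\varepsilon/|\vec u|}. \tag{3}$$
Conversely, a Lipschitz graph $\psi(p)$ with $|d\psi/dp|\le\varepsilon\rho$ is admissible. To see this, travel along it with $\dot p=|\nabla p||\vec u|$. The velocity along $\vec u$ is then $|\vec u|$, and the transverse velocity is at most $\varepsilon$.

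Inside a zone a path may move upstream. Nevertheless, for $\varepsilon<c$, the increments between the ends of any admissible path satisfy
$$\Delta p\ge-C,\qquad |\Delta\psi|\le C\varepsilon\,(1+|\Delta p|). \tag{4}$$

To prove Eq. (4), let $Z_1$ be the first zone visited, $Z_2$ the first one visited after the last exit from $Z_1$, and so on. These zones are distinct, and are joined by arcs on which $|\vec u|>2\varepsilon$.

We claim that the interval $p(Z_{k+1})$ lies to the right of $p(Z_k)$. This is clear if the connecting arc raises $p$ by more than the sum of their lengths. Otherwise, the arc changes $\psi$ by $O(\varepsilon)$, by Eq. (3) and (F3). The separation in (F4) then forces the two intervals to be disjoint, and $p$ increases along the arc. This proves the claim.

It follows that $\Delta p\ge-C$. The zones and arcs lie in a range of $p$ of length $|\Delta p|+C$, which the arcs cover at most twice. By separation, there are at most $C(1+|\Delta p|)$ zones, and each changes $\psi$ by at most $C\varepsilon$. Adding the contribution of the arcs, bounded by Eq. (3) and (F3), gives Eq. (4).

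*The depinning criterion.* For $\varepsilon<c$ we now have two deterministic statements.

**(a)** If $M_j<c/\varepsilon$ for all discs with $|x_j|\le C/\varepsilon$, the front is depinned.

Since $\rho\ge c$, straight lines of slope at most $c\varepsilon$ in the $w$ plane are admissible. Hence $W$ contains every point with $p\ge C/\varepsilon$. On the rest of the cell, (F2) gives $|\vec u|\ge2\varepsilon$, and rule 2 applies.

**(b)** If $M_j\ge C/\varepsilon$ for some disc with $C\le x_j\le c/\varepsilon$, the front is pinned.

By (F2), $N_j$ contains a point with $|\vec u|\le\varepsilon$, whose value of $\psi$ is bounded away from $0$ and $L$. If the constant in $x_j\le c/\varepsilon$ is small enough, Eq. (4) shows that no path from a corner reaches this point. Rule 1 applies.

**Theorem 1.** *If $\langle K\rangle+\langle1/K\rangle<\infty$, then $U_{SD}<\infty$ almost surely. Otherwise $U_{SD}=\infty$ almost surely. For small $\varepsilon$,*
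$$e^{-CG(c/\varepsilon)/\varepsilon}\le Q^{\rm dep}\le e^{-cG(C/\varepsilon)/\varepsilon}, \tag{5}$$
*and, when the threshold is finite,*
$$c\,\langle M\mathbf 1_{M>C/\varepsilon}\rangle\le{\rm Prob}(U_{SD}>\overline U)\le C\,\langle M\mathbf 1_{M>c/\varepsilon}\rangle. \tag{6}$$

*Proof.* The moment condition is equivalent to $\langle M\rangle<\infty$. If it holds, the Borel–Cantelli lemma gives $M_j/|x_j|\to0$. Then (a) applies for all small $\varepsilon$. If it fails, the second Borel–Cantelli lemma gives $\limsup M_j/x_j=\infty$ as $x_j\to\infty$. Then (b) applies with $\varepsilon=c/x_j$ for infinitely many $j$.

Equation (5) follows from (a), (b) and independence.

For Eq. (6), suppose that the front is pinned at some $\varepsilon'<\varepsilon$. By (a), some disc has $M_j>c\max(1/\varepsilon,|x_j|)$. Summing these probabilities gives the upper bound. Conversely, by (b), the front is pinned at some $\varepsilon'<\varepsilon$ as soon as one disc with $x_j\ge C$ has $M_j>C\max(1/\varepsilon,x_j)$. These events are independent, and their probabilities add up to at least $c\langle M\mathbf 1_{M>C/\varepsilon}\rangle$. This gives the lower bound. ∎

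For a power law $G(t)\asymp t^{-\beta}$ there are three outcomes, each almost sure.

- If $\beta>1$, the front is depinned at all large speeds.
- If $\beta<1$, it is pinned at all large speeds. Indeed, the probability that (b) fails somewhere in $2^{-n-1}\le\varepsilon\le2^{-n}$ is at most $\exp(-c2^{n(1-\beta)})$, which is summable.
- If $\beta=1$, it pins and depins infinitely often as $\overline U$ grows. Pinning recurs by Theorem 1. The hypothesis of (a) at $\varepsilon=2^{-n}$ has probability bounded away from zero, so it recurs with positive probability, and hence almost surely by the zero–one law.

The velocity distribution does not distinguish these outcomes. A nearly impermeable disc is slow throughout. A very permeable disc is fast inside, but it draws the fluid in and leaves two slow pockets on its flanks. These pockets pin the front although their area is only $O(\varepsilon^2)$.

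More precisely, the area estimates of Appendix A and the law of large numbers give the volume fraction of slow points:
$$\int_0^v\phi\asymp\begin{cases}v^{\beta}&\text{if all }K_j\le1,\\ v^{\beta+2}&\text{if all }K_j\ge1.\end{cases} \tag{7}$$
In the first case $\delta=\beta$, and the criterion of Ref. [3] holds. In the second case it fails whenever $\beta\le1$.

For example, take ${\rm Prob}(K<k)=k^{5/2}$ on $(0,1)$ in one medium, and ${\rm Prob}(K>k)=k^{-1/2}$ on $(1,\infty)$ in another. Both have $\delta=5/2$. The first depins, while the second is pinned at all large speeds. The outcome depends on the number of slow regions, which their total volume does not determine.

*Distribution of the threshold.* Exact prefactors can be found when the centres form a stationary ergodic process, independent of the $K_j$. Assume, as for the Weibull family, that
$${\rm Prob}(K<k)\sim b\,k^\delta\quad(k\to0),\qquad {\rm Prob}(K>t)=o(t^{-\delta})\quad(t\to\infty).$$

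Let $\tau(\psi)\ge1$ be the tortuosity of the streamline $\psi$, that is, its mean arc length per unit distance downstream. Appendix B shows that the V-shaped front converges to the curve $\varepsilon x=X(\psi)$, where
$$X(\psi)=\min\left(\int_0^\psi\frac{d\psi'}{\tau(\psi')},\ \int_\psi^L\frac{d\psi'}{\tau(\psi')}\right). \tag{8}$$
The straight V of Ref. [3] is the case $\tau=1$.

Let $a_j$ and $\psi_j$ be the limits of $m_j/K_j$ and $\psi(z_j)$ as $K_j\to0$, with the rest of the medium fixed. They exist by Appendix A, and $a_j=2$ for an isolated disc in a uniform stream. Averaging over discs, define
$$A=\nu b\,\big\langle a_j^{-\delta}X(\psi_j)\big\rangle .$$

**Theorem 2.** *Let $\varepsilon\to0$. If $\delta=1$, then $Q^{\rm dep}\to e^{-A}$. If $\delta>1$, then*
$$1-Q^{\rm dep}\sim A\,\varepsilon^{\delta-1},\qquad {\rm Prob}(U_{SD}>\overline U)\sim\frac{\delta}{\delta-1}\,A\,\varepsilon^{\delta-1}. \tag{9}$$

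The proof is in Appendix B. Reference [3] obtains the density of the threshold by differentiating $Q^{\rm dep}$, which treats depinning as irreversible. However, the V lengthens as $\overline U$ grows and uncovers new sites, so a depinned front can be pinned again. This multiplies the tail by $\delta/(\delta-1)$, a factor that does not depend on the geometry.

*Smooth permeability fields.* Now let $\kappa=\log K$ be a $C^1$ random field on $x\ge0$. Suppose that the maxima $\Lambda_n$ of $|\nabla\kappa|$ on $n\le x\le n+1$ are identically distributed. The cell is a rectangle $0\le x\le H$, with $p$ constant on each end.

**Theorem 3.** *There is a constant $C_0$, depending only on $L$, with the following property. If $\langle e^{C_0\Lambda_0}\rangle<\infty$, then almost surely the front is depinned above a finite speed that does not depend on $H$.*

*Proof.* Appendix C gives, in every such cell,
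$$|\vec u(z)|\ge\exp\Big(-C_0\sup_n e^{-\pi|n-x|/2L}\Lambda_n\Big). \tag{10}$$
By the Borel–Cantelli lemma, $e^{C_0\Lambda_n}=o(n)$. Hence $R\min_{x\le R}|\vec u|\to\infty$ as $R\to\infty$, uniformly in $H$. For small $\varepsilon$ we thus have $|\vec u|>\varepsilon$ on $x\le4L/\varepsilon$.

Take a point with $x\ge2L/\varepsilon$, and follow its streamline backward to $x=2L/\varepsilon$. Continue backward along the admissible field $\vec u+\varepsilon\nabla\psi/|\vec u|$. The potential decreases, so the path avoids the outlet. The stream function decreases at rate $\varepsilon|\vec u|$, while the speed is at most $\sqrt2|\vec u|$.

The path therefore reaches the wall $\psi=0$ within a length $\sqrt2L/\varepsilon$. This wall is a streamline issuing from a corner. So $W$ contains all points with $x\ge2L/\varepsilon$, and rule 2 applies. ∎

For a stationary Gaussian field $Z$ with $C^1$ samples, Fernique's theorem [9] gives $\langle\exp(\lambda\|Z\|_{C^1}^2)\rangle<\infty$ on a bounded window, for some $\lambda>0$. Theorem 3 thus covers every smooth stationary log-normal medium, whatever its variance and correlations. The Weibull fields built from $Z$ in Ref. [3] satisfy $|\nabla\kappa|\le C(1+|Z|)|\nabla Z|/\delta$, so they are covered for large enough $\delta$.

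In summary, we have derived a necessary and sufficient condition for depinning from the flow and front equations. In an inclusion medium, a thin front can be flushed out exactly when the permeability and its inverse have finite mean. For the Weibull family we have also obtained the shape of the depinned front and the exact tail of the threshold.

We have not determined the critical exponent for Weibull fields built from a Gaussian field, where correlated barriers may shield one another. The Brinkman term and three-dimensional flows are also left open. Finally, our results take the front thickness to zero first. The flank pockets have a size of order $\varepsilon$ disc radii, so they should pin a real front only while it is thinner than that. A similar restriction was found for a solid disc in Ref. [6].

## Appendix A: Flow around the inclusions

*Step 1: construction and locality.* Call the *bulk* the set of points at distance at least $g/4$ from every disc. Two bulk points at distance $D$ are joined by a bulk path of length at most $\pi D/2$, obtained by going around the discs. Harnack's inequality along such paths, with reflection at the walls, has constants independent of the $K_j$.

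The stream function solves $\nabla\cdot(K^{-1}\nabla\psi)=0$. Let $f$ solve this equation in a section of the channel, vanish on the walls, and satisfy $|f|\le1$. The functions $1\pm f$ are nonnegative and equal $1$ on the walls. By Harnack's inequality they exceed $c$ in the bulk, at distance $C$ from the ends of the section. The maximum principle extends this bound to the discs and their surroundings.

Iterating gives $|f|\le Ce^{-cR}$ at distance $R$ from the ends. Thus the bounded solution $\psi$ is unique, and changing the medium beyond distance $R$ changes it by $O(e^{-cR})$. We call this property *locality*.

For existence, solve Eq. (1) in rectangles $|x|\le H$ with $p$ constant on the ends, and let $H\to\infty$ along a subsequence. In a rectangle,
$$\partial_{\bar z}w=\mu\,\overline{\partial_zw},\qquad \mu=\frac{1-K}{1+K}.$$
By the Stoilow factorization [10], $w$ is a holomorphic function of an orientation-preserving homeomorphism. It sends the four sides to the four sides of a rectangle with degree one, so it is injective. A nonconstant locally uniform limit of injective maps of bounded distortion is injective [10], so the limit is injective too. This use of univalence follows Ref. [11].

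*Step 2: the bulk.* In the matrix $w$ is holomorphic and $|w'|=|\vec u|$. Injectivity gives $w'\ne0$, including on the walls by reflection. Since $\psi$ is bounded, $|w'|\le C$ at distance at least $g/8$ from the discs.

A bulk path across the channel raises $\psi$ by $L$, so it contains a point with $|w'|\ge2/\pi$. Harnack's inequality for $\log(2C/|w'|)$ then gives $|w'|\asymp1$ in the bulk. Applied to $\psi$ and $L-\psi$, it gives $c\le\psi\le L-c$ on $\partial N_j$, and hence on $N_j$.

On the wall $y=0$ we have $\partial_xp=|w'|\asymp1$. It follows that $w$ is proper and maps onto the strip. A path from $N_j$ to another $N_k$ crosses the annulus $1+g/2<|z-z_j|<1+g$, so its image has length at least $c$. As the strip is convex, $w(N_j)$ and $w(N_k)$ are at least $c$ apart.

*Step 3: near a disc.* Put the origin at $z_j$, and let $K$ and $\mu$ refer to this disc. The function $F=(Kp+i\psi)/(1-\mu)$ is holomorphic for $|z|<1$. Extend it by $F(z)=w(z)-\mu\overline{F(1/\bar z)}$ for $1<|z|<1+g$. The two expressions agree on the circle, so $F$ is holomorphic for $|z|<1+g$. We obtain a form of the circle theorem [12]:
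$$w(z)=F(z)+\mu\,\overline{F(z^*)},\tag{A1}$$
where $z^*=z$ inside the disc and $z^*=1/\bar z$ outside.

Inside the disc, $|\vec u|=(1-\mu)|F'|$ and $|\nabla p|=(1+\mu)|F'|$. On the outer side of the circle,
$$zw'=(1-\mu)\,{\rm Re}(zF')+i(1+\mu)\,{\rm Im}(zF').\tag{A2}$$

The derivative of the reflected term in Eq. (A1) contains only negative powers of $z$. Hence $F'$ is the Cauchy integral of $w'$ over $|z|=1+g$. This extends locality to $F'$ and to $\nabla p$. It also shows that the pairs $(\mu,F')$ have compact closure, for $\mu\in[-1,1]$ and locally uniform convergence.

By Step 2 and Hurwitz's theorem, every member of the closure has $w$ injective on the open annulus and $F'\neq0$ in the open disc. We show that $F'\ne0$ on the circle as well.

Suppose first that $|\mu|<1$, and that $F-F(z_0)$ vanishes to order $k$ at a point $z_0$ of the circle. On a small loop around $z_0$, the first term of Eq. (A1) dominates the increment of $w$. So $w-w(z_0)$ winds $k$ times. Since $w$ is a uniform limit of injective maps, $k=1$.

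Suppose next that $\mu=1$. The outer expression for $w$ is holomorphic across the circle, where it equals $2\,{\rm Re}F$. A multiple zero of $w'$ on the circle would contradict injectivity on the outer side. So would two points of the circle at which $w$ takes the same value with tangential derivatives of the same sign.

Each regular value is therefore taken at most twice. Hence $w'$ has exactly two zeros on the circle, both simple, at the maximum and the minimum of ${\rm Re}F$. At these two points $F'\neq0$ by Hopf's lemma. Elsewhere the tangential derivative of ${\rm Re}F$ is nonzero.

The case $\mu=-1$ follows on replacing $F$ by $iF$, which is Keller's duality [13]. By compactness, $|F'|\asymp1$ on the closed disc.

*Step 4: the estimates.* By Eq. (A2), $|w'|\ge c(1-|\mu|)$ on the outer side of the circle. The minimum modulus principle extends this to the collar $1\le|z|\le1+g/2$. Equation (A2) also gives $|w'|\le C(1-|\mu|)$ at an extremum of ${\rm Re}F$ on the circle if $\mu\ge0$, and of ${\rm Im}F$ if $\mu<0$. Since $1-|\mu|=2/(1+M)$, this completes (F1) and (F2). For small $K$, the same argument gives
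$$m_j=\frac{2K}{1+K}\min_{|z|\le1}|F'|.\tag{A3}$$

When $|\mu|$ is close to $1$, Hurwitz's theorem and compactness show that the outer expression for $w$ has two simple critical points $\zeta_\pm$ just inside the circle. Using that expression to define $w(\zeta_\pm)$, we have in the collar
$$|w'|\asymp\min_\pm|z-\zeta_\pm|,\qquad |w(z)-w(\zeta_\pm)|\le C|z-\zeta_\pm|^2,\tag{A4}$$
and $|w(\zeta_+)-w(\zeta_-)|\ge c$. For the other values of $\mu$, $|w'|\asymp1$ in the collar.

Consequently $\rho\le C+C\sum_\pm|p-{\rm Re}\,w(\zeta_\pm)|^{-1/2}$ in the collar. In the disc, $\rho\le C/(1+\mu)$ on a range of $p$ of length at most $C(1+\mu)$. A unit range of $p$ meets a bounded number of the $N_j$, so (F3) follows.

If $N_j$ contains a point with $|\vec u|\le2\varepsilon$, then $M_j\ge c/\varepsilon$. In the collar, such points lie in the two caps $|z-\zeta_\pm|\le C\varepsilon$. If $K>1$, then $|\vec u|\ge c$ in the disc, and we take the nonempty caps as zones. If $K<1$, we take the union of the disc and the caps as one zone. In that case $\psi$ varies by at most $C(1-\mu)\le C\varepsilon$ on the disc. With Eq. (A4) and Step 2, this gives (F4).

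Finally, for small $v$, the set $\{|\vec u|<v\}\cap N_j$ is empty if $M_j<c/v$. If $K>1$, its area is at most $Cv^2$, and at least $cv^2$ when $M_j>C/v$. If $K<1$, these bounds hold with $v^2$ replaced by $1$. These are the estimates used in Eq. (7).

*Step 5: the limit $K_j\to0$.* By (F1), the stream functions have subsequential limits. Each limit is constant on disc $j$, satisfies $\oint\partial_n\psi=0$ around it, and solves the original equation elsewhere.

The difference of two limits decays at infinity by Step 1. If it were nonzero, it would have a nonzero extremum on disc $j$, and Hopf's lemma would contradict the integral condition. The limit is therefore unique. By Eq. (A3), $\psi_j$ and $a_j\asymp1$ exist.

## Appendix B: Shape of the front and tail of the threshold

*Step 1: the V-shaped front.* Label each equipotential by the abscissa $\xi$ at which it meets the wall $y=0$, so that $|\xi-x|\le C$. The arc length of a streamline per unit $\xi$ is $s(\xi,\psi)=\rho\,dp/d\xi$. It is stationary in $\xi$, and $\tau=\langle s\rangle\le C$ by (F3).

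We prove the following. *Almost surely, for each $\eta>0$ and all small $\varepsilon$, the set $W$ contains the points with $\varepsilon\xi>X(\psi)+\eta$ and none with $\varepsilon\xi<X(\psi)-\eta$. For the same $\varepsilon$, this remains true after an arbitrary change of one $K_j$.*

Fix a cutoff $M_*$. Call $\xi$ *bad* if it is within a distance $C$ of some $x_j$ with $M_j>M_*$, and *good* otherwise. Choose $C$ so that $|\vec u|,|\nabla p|\ge c/M_*$ within distance $1$ of every good $\xi$. The bad set has density $O(G(M_*))$. By (F3), $\langle s\mathbf 1_{\rm good}\rangle$ differs from $\tau$ by $O(G(M_*))$, uniformly in $\psi$.

Let $s^\pm(\xi,\psi)$ be the supremum and infimum of $s$ on the square of half-side $3\theta$ around $(\xi,\psi)$. By analyticity, a streamline meets each circle finitely many times. A given $(\xi,\psi)$ is therefore almost surely a continuity point of $s$. Dominated convergence shows that $\langle s\mathbf 1_{\rm good}\rangle$ is continuous in $\psi$, and is the uniform limit of $\langle s^\pm\mathbf 1_{\rm good}\rangle$ as $\theta\to0$. In particular, $\tau$ is continuous.

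Cut the range $0\le\xi\le C/\varepsilon$ into stretches of length $c\theta/\varepsilon$. By Eq. (4), on each stretch an admissible path stays within $2\theta$ of a value $\hat\psi$ from a fixed grid of mesh $\theta$. On good intervals the path moves forward, and Eq. (3) gives
$$|d\psi/d\xi|\le(1+o(1))\,\varepsilon\,s^+(\xi,\hat\psi).$$
On a bad interval, Eq. (4) bounds the change of $\psi$ by $C\varepsilon$ times its length. Conversely, the graph with slope $\pm\varepsilon s^-(\xi,\hat\psi)$ on the good set and slope zero on the bad set is admissible.

Apply the ergodic theorem at the finitely many grid values. The largest possible change of $\psi$ over a stretch is then $\varepsilon\tau(\hat\psi)$ times its length. The relative error vanishes as $\varepsilon\to0$, then $\theta\to0$, then $M_*\to\infty$. Summing over the stretches gives Eq. (8). Points further downstream are reached along streamlines.

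If one $K_j$ is changed, also declare the interval $|\xi-x_j|\le R$ bad. By locality, we can choose $R$, depending only on $M_*$ and $\theta$, so that at the remaining good points $\xi$ and $\psi$ move by less than $\theta$, and $s$ changes by a factor within $1\pm\theta$. The same bounds then hold up to this factor. The extra bad interval contributes $O(\varepsilon R)$, which proves the claim.

*Step 2: counting the pinning sites.* Call a disc a *candidate* if $|x_j|\le C/\varepsilon$ and $M_j\ge c/\varepsilon$. As in (a), only candidates can pin the front. The probability that some candidate has $K_j>1$ or $|x_j|\le C$ is $o(\varepsilon^{\delta-1})$, and we discard this event.

Let $n_\pm$ count the discs with $K_j<1$ and
$$m_j<(1\pm\eta)\varepsilon,\qquad 0<\varepsilon x_j<X(\psi(z_j))\pm\eta .$$
When the conclusion of Step 1 holds with $\eta/2$, property (F4) and the two rules show that the front is pinned if $n_->0$ and depinned if $n_+=0$.

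Take $\delta=1$. We compute the $k$th factorial moment of $n_\pm$ by summing over $k$-tuples of distinct discs and redrawing their permeabilities. Each disc of the tuple needs $K_j\le C\varepsilon$, which has probability $O(\varepsilon)$. Tuples containing two discs closer than $R$ contribute $O(\varepsilon R)$.

For the other tuples, locality and Eq. (A3) show that $m_j/K_j$ and $\psi(z_j)$ are within $O(e^{-cR})$ of their values when $K_j$ alone is redrawn. Those values tend to $a_j$ and $\psi_j$. Letting $\varepsilon\to0$ and then $R\to\infty$, the factorial moment has the same limit as $\langle S_\pm^k\rangle$, where
$$S_\pm=\sum_j b\left[\frac{(1\pm\eta)\varepsilon}{a_j}\right]^\delta\mathbf 1\{0<\varepsilon x_j<X(\psi_j)\pm\eta\}.$$

The quantity $\varepsilon^{1-\delta}S_\pm$ is bounded. By the ergodic theorem it tends to a constant $A_\pm$, and $A_\pm\to A$ as $\eta\to0$. Thus $n_\pm$ converges to a Poisson variable of mean $A_\pm$, and $Q^{\rm dep}\to e^{-A}$.

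For $\delta>1$, the same calculation with $k=1$ gives $\langle n_\pm\rangle\sim A_\pm\varepsilon^{\delta-1}$. The mean number of pairs of candidates is $O(\varepsilon^{2\delta-2})$. Since Step 1 tolerates redrawing one $K_j$, the probability that there is a candidate while its conclusion fails is $o(\varepsilon^{\delta-1})$. This proves the first part of Eq. (9).

The event $U_{SD}>\overline U$ means that the front is pinned at some $\varepsilon'<\varepsilon$. Fix a large number $Y$. By Eq. (6), the range $\varepsilon'<\varepsilon/Y$ contributes $O((\varepsilon/Y)^{\delta-1})$.

Step 1 holds simultaneously for all $\varepsilon'\in[\varepsilon/Y,\varepsilon]$, so the preceding count applies to this range, with candidates up to $x_j=CY/\varepsilon$. Up to the margins $\eta$, disc $j$ pins the front for one of these $\varepsilon'$ exactly when
$$a_jK_j<\min\big(\varepsilon,X(\psi_j)/x_j\big),\qquad 0<\varepsilon x_j<YX(\psi_j).$$
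Sum over the discs, and let $\varepsilon\to0$, then $\eta\to0$, then $Y\to\infty$. The second part of Eq. (9) follows from
$$\int_0^\infty\min(\varepsilon,X/x)^\delta\,dx=\frac{\delta}{\delta-1}\,X\,\varepsilon^{\delta-1}.$$

## Appendix C: Lower bound on the speed in a smooth medium

Reflect the cell in its four sides. The function $f=u_x-iu_y$ becomes doubly periodic, with periods $2H$ and $2iL$, and $\kappa$ remains Lipschitz. Since $\nabla\cdot\vec u=0$ and $\nabla\times\vec u=\nabla\kappa\times\vec u$,
$$\partial_{\bar z}f=qf,\qquad|q|\le\tfrac12|\nabla\kappa| .$$

By the similarity principle [14], $f$ is locally a holomorphic function times a continuous nonvanishing one. Its zeros therefore have positive index. The indices on a torus add up to zero, so there are no zeros.

On the boundary of the cell $f$ is real, and it is positive because the flux is positive. Hence $\log f$ is doubly periodic, and $\partial_{\bar z}\log f=q$.

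The kernel $\Gamma(z)=\coth(\pi z/2L)/2L$ is a fundamental solution of $\partial_{\bar z}$ with period $2iL$. It follows that
$$\log f(z)-\log f(z')=\int_{|{\rm Im}\,\zeta|<L}\big[\Gamma(z-\zeta)-\Gamma(z'-\zeta)\big]\,q(\zeta)\,d^2\zeta .$$
Indeed, the difference between the two sides is entire in $z$, periodic, of at most linear growth, and zero at $z=z'$.

By the flux condition, there is a point $z'$ with the same abscissa $x$ as $z$ and $|f(z')|\ge1$. For this choice the bracket has integrable singularities and decays as $e^{-\pi|x-{\rm Re}\,\zeta|/L}$. A reflected point is no closer to the abscissa $x$ than its original, so
$$|q(\zeta)|\le C\,e^{\pi|x-{\rm Re}\,\zeta|/2L}\,\sup_ne^{-\pi|n-x|/2L}\Lambda_n ,$$
with $C$ depending only on $L$. Integrating gives Eq. (10).
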